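\documentclass[12pt]{amsart}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Invertible Sheaves on Quantum Flag Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper computes the cohomology of invertible sheaves on quantum flag
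spaces at a root of unity $\eps$. Reshetikhin, Voronov and Weinstein
\cite{rvw} viewed quantum projective spaces as ordinary varieties carrying
sheaves of noncommutative algebras, and obtained a Borel-Weil-Bott theorem
for $\SL_\eps(2)$. In higher rank the classical statement fails: one sheaf
can have cohomology in several degrees. Our main result,
Theorem~\ref{four}, is the Borel-Weil-Bott theorem for $\SL_\eps(4)$. For
every odd order $l\ge5$ of $\eps$, every weight and every degree, it gives
the multiplicity of each simple module in the cohomology, and hence the
vanishing and the characters. The answer is a finite formula whose data do
not depend on $l$. Theorem~\ref{all} gives a formula of the same kind for
every $\SL_\eps(n)$. It covers, in all Weyl chambers, the weights $\lambda$
for which all but one of the coordinates of $\lambda+\rho$ are congruent
modulo $l$.

The general problem is as old as its counterpart in characteristic $p$; see
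Andersen's survey \cite{a:survey}. Its quantum foundations were laid by
Andersen, Polo and Wen \cite{apw1,apw2,aw}. For arbitrary groups one knows
Kempf's theorem, the vanishing of $H^1$ \cite{a:first}, and the behavior far
from the walls \cite{a:generic}. In characteristic $p$, the group $\SL(3)$
was treated by Griffith \cite{griffith}, Donkin \cite{donkin} and Liu
\cite{liu}, and the incidence correspondences, of Picard rank two, by
Kyomuhangi, Marangone, Raicu and Reed \cite{kmrr}. Andersen and Kaneda
\cite{ak} determined the vanishing for the quantum group of type $G_2$, and
considered higher ranks out of reach. To our knowledge, neither the
characters nor the vanishing were known for all weights in any irreducible
root system of rank at least three.

We pass from quantum line bundles to classical homogeneous vector bundles
by the Frobenius morphism. This idea is standard; compare
\cite{a:generic,donkin,kaneda,samokhin}. The weights of the bundles for
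$n=4$ are Jantzen's decomposition patterns \cite{j:patterns}, and Humphreys
\cite{humphreys} proposed that the cohomology should be explained by
cancellations within such patterns. What is new here is to find exactly
which cancellations occur. We split the bundles into pieces and prove that
within each piece every possible cancellation takes place. The splitting
was guessed from the canonical bases of \cite{lt}, but the proofs use no
Kazhdan-Lusztig theory. We do not determine the extensions between
composition factors, and for $n\ge5$ we do not reach all weights.

\section{Quantum flag spaces}

\subsection{}
Fix $n\ge2$ and a primitive root of unity $\eps\in\nc$ of odd order $l>n$.
Let $G=\GL_n(\nc)$, let $B$ be the lower triangular subgroup, and put
$X=G/B$, $d=\dim X$. The Weyl group $W=S_n$ has simple reflections $s_a$ and
longest element $w_0$. The weight lattice $\nz^n$ has basis $e_a$. We write
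$\alpha_a=e_a-e_{a+1}$, $e_J=\sum_{a\in J}e_a$, $\mathbf1=(1,\dots,1)$ and
$\rho=(n-1,\dots,0)$. A weight also denotes the corresponding
one-dimensional module over a Borel subgroup.

Modules over the quantum groups $G_\eps\supset B_\eps$ are the integrable
modules of type 1 over Lusztig's quantum algebra and its Borel subalgebra.
Restriction to $\SL_\eps(n)$ just forgets multiples of $\mathbf 1$. Let
$F:G_\eps\to G$ be the quantum Frobenius morphism, and let $\mathfrak u$ be
the small quantum Borel algebra, which is the kernel of $B_\eps\to B$.

The function algebra $\OO(G_\eps)$ is finite over its central subalgebra
$\OO(G)$. The $B$-equivariant $\OO(G)$-module
$(\OO(G_\eps)\otimes\lambda)^{\mathfrak u}$ descends to a coherent sheaf
$\Q(\lambda)$ on $X$. The sheaf $\Q=\Q(0)$ is a sheaf of algebras, and
$(X,\Q)$ is the \emph{quantum flag space}; see \cite{bk,tanisaki}. For $n=2$
it is the quantum projective line of \cite{rvw}. Since $G$ is affine and
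$\OO(G_\eps)$ is injective over $\mathfrak u$,
\[
H^k(X,\Q(\lambda))=H^k\bigl(B,(\OO(G_\eps)\otimes\lambda)^{\mathfrak u}\bigr)
=H^k(B_\eps,\OO(G_\eps)\otimes\lambda)=R^k\ind_{B_\eps}^{G_\eps}\lambda .
\]

We shift all labels by $\rho$ and write $H^k(x)=H^k(X,\Q(x-\rho))$. Let
$D\subset\nz^n$ be the set of strictly decreasing vectors. For $z\in D$, let
$L(z)$ and $V(z)$ be the simple modules over $G_\eps$ and $G$ of highest
weight $z-\rho$. Put $\chi(z)=\ch V(z)$, and extend $\chi$ to $\nz^n$
antisymmetrically. Our object is the polynomial
\[
m(x,z)=\sum_k\,[H^k(x):L(z)]\,t^k .
\]

\subsection{Facts from representation theory}
We use the following results of \cite{apw1,apw2,aw}. See also
\cite{a:linkage,rh} for roots of unity of arbitrary order, \cite{akul} for
the sum formula, and \cite[Part II]{jantzen} for the modular originals. By
the \emph{residues} of a vector we mean the multiset of its coordinates
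modulo $l$.

\smallskip\noindent
(R1) $H^0(x)\neq0$ if and only if $x\in D$. In that case
$\ch H^0(x)=\chi(x)$, and $H^k(x)=0$ for $k>0$.

\smallskip\noindent
(R2) If $0\le x_a-x_{a+1}<l$, then $H^k(x)\cong H^{k+1}(s_ax)$ for all
$k\in\nz$. Hence all $H^k(x)$ vanish if $x_a=x_{a+1}$, and also if
$x_a=x_{a+2}$ and $x_{a+1}-x_a=l-1$.

\smallskip\noindent
(R3) By Serre duality and the diagram automorphism, both $m(w_0x,z)$ and
$m(-x,-w_0z)$ are obtained from $m(x,z)$ by replacing each $t^k$ with
$t^{d-k}$.

\smallskip\noindent
(R4) The category of finite-dimensional $G_\eps$-modules is a direct sum of
subcategories, indexed by the residues of $z$ for the composition factors
$L(z)$. We have $m(x,z)=0$ unless $x=wz$ for some $w$ in the affine Weyl
group $W\ltimes l\sum_a\nz\alpha_a$. Suppose that $z,z'\in D$ and that, for
all $a<b$ and $r\in\nz$,
\begin{align*}
z_a-z_b=rl&\ \Longrightarrow\ z'_a-z'_b=rl,\\
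rl<z_a-z_b<(r+1)l&\ \Longrightarrow\ rl<z'_a-z'_b\le(r+1)l .
\end{align*}
Then $m(wz,z)=m(wz',z')$ for all such $w$. This is the translation
principle.

\smallskip\noindent
(R5) Call $\zeta$ \emph{reduced} if $0\le\zeta_{a+1}-\zeta_a<l$ for all $a$,
and let $Q(\zeta)$ be the projective cover of $L(\zeta+l\rho)$. Its highest
weight is $(l-1)\rho+w_0\zeta$. Every $z\in D$ has the form $\zeta+l\nu$
with $\zeta$ reduced and $\nu\in D$, and the projective cover of $L(z)$ is
$Q(\zeta)\otimes F^*V(\nu)$. The Steinberg module $\St=L(l\rho)$ equals
$Q(0)$. A finite-dimensional projective module $Q$ is projective over
$\mathfrak u$, and
\[
\ch Q=\ch\St\cdot\sum_{\xi\in\Xi(Q)}e^\xi=\sum_{\xi\in\Xi(Q)}\chi(l\rho+\xi)
\]
for a $W$-invariant multiset $\Xi(Q)$. In particular, if $\zeta$ is reduced
and $w_0\zeta$ is the highest element of $\Xi(Q)$, then $Q(\zeta)$ is a
summand of $Q$.

\smallskip\noindent
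(R6) For $x\in D$, the character
\[
\sum_{a<b}\ \sum_{0<rl<x_a-x_b}\chi\bigl(x-(x_a-x_b-rl)(e_a-e_b)\bigr)
\]
is the sum of the characters of the proper terms of the Jantzen filtration
of the Weyl module. Thus it contains each $L(z)$ with $z\ne x$ at least
$[H^0(x):L(z)]$ times, and it contains only composition factors of $H^0(x)$.

\section{Cohomology of some homogeneous bundles}

This section concerns the classical group. All $B$-modules are
finite-dimensional, and $f_a$ is the root vector of weight $-\alpha_a$.

\subsection{Sharp modules}
Put $\inv y=\#\{a<b:y_a<y_b\}$. For a $B$-module $N$ and $\nu\in D$, set
\[
h(N,\nu)=\sum_k\dim\Ext^k_B\bigl(V(\nu),N\otimes(-\rho)\bigr)\,t^k,\qquad
p(N,\nu)=\sum_{y\in W\nu}\dim N_y\;t^{\inv y}.
\]
Thus $h(N,\nu)$ records the multiplicities of $V(\nu)$ in the cohomology of
the bundle on $X$ attached to $N\otimes(-\rho)$. By the
Bernstein-Gelfand-Gelfand resolution \cite{bgg}, these $\Ext$ groups are the
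cohomology of a complex
\begin{equation}\label{bgg}
C^k=\bigoplus_{y\in W\nu,\ \inv y=k}N_y .
\end{equation}
Its differential has a component $N_y\to N_{y'}$ when $y'$ is obtained from
$y$ by a transposition and $\inv y'=\inv y+1$. Up to a nonzero scalar, this
component is the element $\theta$ that gives the singular vector of weight
$y'-\rho$ in the Verma module of highest weight $y-\rho$. If $y'=s_ay$, then
$\theta$ is a power of $f_a$. The other case we need is well known; compare
\cite{carter}.

\begin{lm}\label{shap}
Suppose that $y'$ is obtained by exchanging $y_a$ and $y_b$, where $a<b$ and
$y_a=y_b+1$. Then $\theta$ is a linear combination of the distinct products
of $f_a,\dots,f_{b-1}$, each factor used once, and all the coefficients are
nonzero.
\end{lm}

\begin{proof}
Such a product $f_\sigma$ is specified by numbers $\sigma_c\in\{0,1\}$,
$a<c<b$, where $\sigma_c=1$ means that $f_c$ acts before $f_{c-1}$. Put
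$\kappa_c(0)=y_c-y_a$ and $\kappa_c(1)=y_b-y_c$. These are nonzero. Put
$\tau_c=y_c-y_b-\sigma_c$ and $\tau_a=\tau_b=0$. If $v$ is the highest
vector, the raising operator for $\alpha_c$ sends $f_\sigma v$ to
$\tau_c-\tau_{c+1}$ times the same expression with $f_c$ deleted. That
expression does not depend on $\sigma_c$ or $\sigma_{c+1}$. Since
$\sum_{\sigma_c}\kappa_c(\sigma_c)\tau_c=0$, the vector
$\sum_\sigma\prod_c\kappa_c(\sigma_c)f_\sigma v$ is singular.
\end{proof}

\begin{df}\label{sharp}
Let $p(t)$ have nonnegative coefficients. Put $\langle p\rangle=0$ if
$p(-1)=0$. Otherwise, provided that $p$ has a unique largest coefficient,
say at $t^k$, put
\[
\langle p\rangle=|p(-1)|\,t^k .
\]
A $B$-module $N$ is \emph{sharp} if
$h(N\otimes\eta,\nu)=\langle p(N\otimes\eta,\nu)\rangle$ for all
$\eta\in\nz^n$ and $\nu\in D$.
\end{df}

By Serre duality on $X$, the dual of a sharp module is sharp.

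\subsection{Exterior powers}

\begin{lm}\label{ext}
Let $I_1,I_2\subset\{1,\dots,n\}$ be disjoint intervals, possibly empty.
Suppose that the weights of $N$ are the $e_J$ with $J\subset I_1\cup I_2$
and prescribed $|J\cap I_1|$, $|J\cap I_2|$, each of multiplicity one.
Suppose that $f_a:N_\gamma\to N_{\gamma-\alpha_a}$ is nonzero whenever both
spaces are. Then $N$ is sharp.
\end{lm}

\begin{proof}
Suppose that $\eta+e_J$ has distinct coordinates. Then every level set of
$\eta$ has at most two elements, and a two-element level set, which we call
a tie, meets $J$ exactly once. The other sets $J'$ with
$\eta+e_{J'}\in W(\eta+e_J)$ arise by making other choices in the ties.
Changing the choice in one tie from the earlier to the later position
raises $\inv$ by one, and these changes account for all components of the
differential of \eqref{bgg}.

Suppose that some tie $\{a<b\}$ lies in a single interval. Exactly one
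product in Lemma~\ref{shap} moves $a$ to $b$ through weights of $N$: it
applies $f_c$ before $f_{c-1}$ precisely when $c\in J$. This product is
nonzero. So the complex is the cone of an isomorphism, and $h=0=p(-1)$. If
there is no such tie, the number of later positions chosen is fixed by the
prescribed cardinalities, and the complex lies in one degree.
\end{proof}

\subsection{Five modules for $n=4$}
We abbreviate $e_a-e_b$ to $ab$, so that $aa=0$, and call $a$ the row and
$b$ the column. A \emph{chain} is a module whose weights are $\{ab:a\in I\}$
or $\{ab:b\in I\}$ for an interval $I$, each of multiplicity one, with
nonzero maps between consecutive weights. Chains are sharp by
Lemma~\ref{ext}.

\begin{df}\label{types}
A $B$-module $N$ is \emph{of type} I, \dots, V if its multiset of weights is
\[
\begin{array}{ll}
\mathrm{I}&0,32,31,42,41\\
\mathrm{II}&12,34,0,0,32\\
\mathrm{III}&24,23,34,0,0,43,21\\
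\mathrm{IV}&0,0,21,32,31,31,42,41\\
\mathrm{V}&23,0,0,0,21,32,43,31,42,41
\end{array}
\]
respectively, and the following conditions hold.
\begin{enumerate}
\item[(a)] If two roots in the list share a row or a column, the
\emph{straight} product between them is nonzero. This is
$f_{a'-1}\cdots f_a:N_{ab}\to N_{a'b}$ for $a<a'$, or
$f_{b'}\cdots f_{b-1}:N_{ab}\to N_{ab'}$ for $b'<b$. If both $\pm\alpha_a$
occur, then $f_a^2N_{\alpha_a}\ne0$.
\item[(b)] The functionals $f_a:N_0\to N_{-\alpha_a}$, for the $-\alpha_a$
that occur, are linearly independent. So are the lines
$f_aN_{\alpha_a}\subset N_0$, for the $\alpha_a$ that occur.
\item[(c)] In type IV, $N_{31}=f_2N_{21}\oplus f_1N_{32}$.
\end{enumerate}
\end{df}

\begin{prop}\label{five}
Modules of types {\rm I--V} are sharp.
\end{prop}

\begin{proof}
Fix $\eta$ and $\nu$. Let $\Gamma$ consist of the $\gamma$, roots or zero,
with $\eta+\gamma\in W\nu$. The complex \eqref{bgg} for $N\otimes\eta$ is
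the sum of the $N_\gamma$, $\gamma\in\Gamma$.

\emph{Suppose first that $\eta\notin W\nu$.} Adding $ab$ to $\eta$ changes
$\sum_cq^{\eta_c}$ by $(q-1)(q^{\eta_a}-q^{\eta_b-1})$. For $ab\in\Gamma$
this is nonzero, so it determines $\eta_a$ and $\eta_b$. Since $\nu$ has
distinct coordinates, $\Gamma$ has at most one element, or consists of two
roots in one row or column, or is one of the following:
\[
(ab\mid ba),\qquad(ab\mid a'b,ab'\mid a'b'),\qquad
(ac\mid ab,bc\mid ba,cb\mid ca).
\]
Bars separate consecutive degrees. In the first set $a<b$. In the second,
$a<a'$ and $b'<b$ are four distinct indices. In the third, $a<b<c$.

Two elements of $\Gamma$ in one row or column are joined by a component as
in Lemma~\ref{shap}. Only the straight product contributes to it, because
every other product passes through a non-weight, after commuting $f_1$ with
$f_3$ if necessary. So this component is nonzero by (a). Now intersect the
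sets above with the five lists. Apart from single roots and pairs in one
row or column, we obtain
\[
\begin{array}{ll}
\mathrm{I}&(32\mid31,42\mid41)\\
\mathrm{II}&(12,34\mid32)\\
\mathrm{III}&(34\mid43),\ (23\mid21,43),\ (24\mid21,34),\ (24\mid23,34\mid43)\\
\mathrm{IV}&(32\mid31,31,42\mid41),\ (21,42\mid41),\ (21,32\mid31,31)\\
\mathrm{V}&(23\mid32),\ (32\mid31,42\mid41),\ (23\mid21,43\mid41),\ (21,42\mid41),\\
&(31,43\mid41),\ (23\mid21,32\mid31),\ (23\mid32,43\mid42).
\end{array}
\]
The complex $(21,32\mid31,31)$ is acyclic by (c). Every other complex with
more than one term has dimensions $(1,1)$, $(1,2)$, $(2,1)$, $(1,2,1)$ or
$(1,3,1)$, and its differentials are nonzero by (a). In each case
$h=\langle p\rangle$.

\emph{Now suppose that $\eta\in W\nu$.} The roots in $\Gamma$ are the $ab$
with $\eta_b=\eta_a+1$. No two of them share a row or a column. The complex
is
\[
N^+\longrightarrow N_0\longrightarrow N^-,
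\]
where $N^+$ and $N^-$ are the sums over the positive and the negative roots
in $\Gamma$.

The first map is injective. For simple roots this is (b). The only other
positive root is $24$ in type III, and it cannot lie in $\Gamma$ together
with $23$ or $34$. Its component is a combination of $f_2f_3$ and $f_3f_2$
with nonzero coefficients, which is nonzero by (a) and (b).

Let $ab\in\Gamma$ be a negative root of $N$. A product of
$f_b,\dots,f_{a-1}$ can be nonzero on $N_0$ only if it starts at some
$-\alpha_c$ and extends this root one step at a time. There is one such
product for each $c$. Thus the component $N_0\to N_{ab}$ is
$\sum_{c=b}^{a-1}g_cf_c$, where $g_c:N_{-\alpha_c}\to N_{ab}$, and $g_b$ is a
nonzero multiple of the straight product.

In types II--V the weight $-\alpha_b$ occurs, and $g_b\ne0$ by (a). The
columns $b$ are distinct, so by (b) and triangularity the map $N_0\to N^-$
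is onto, except when $31\in\Gamma$ in type IV. In that exceptional case
$N_0\to N_{31}$ is bijective by (b) and (c). In type I the space $N_0$ is a
line, and each component is $g_2f_2\ne0$. Hence either the cohomology lies
in $N_0$, or $N^+=0$ and it lies in $N^-$. In both cases
$h=\langle p\rangle$.
\end{proof}

\section{Multiplicity modules}

\subsection{General properties}
From now on, projective modules are finite-dimensional.

\begin{df}
For a projective $G_\eps$-module $Q$ and $x\in\nz^n$, the
\emph{multiplicity module} is the $B$-module
\[
N(Q,x)=\bigl(\Hom_{\mathfrak u}(Q,x-\rho)\otimes\rho\bigr)^* .
\]
\end{df}

Clearly $N(Q,x+l\eta)^*=N(Q,x)^*\otimes\eta$. As a weight-graded
$\mathfrak u$-module, $Q$ is the sum of the projective covers of the
characters $(l-1)\rho+\xi$, $\xi\in\Xi(Q)$. So the weights of $N(Q,x)$ are
\[
(\xi-x)/l,\qquad\xi\in\Xi(Q),\quad\xi\equiv x\pmod l .
\]
In particular, $\dim N(Q,x)$ depends only on $Q$ and the residues of $x$.

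\begin{prop}\label{frob}
We have
\[
\sum_k\dim\Hom_{G_\eps}\bigl(Q\otimes F^*V(\nu),H^k(x)\bigr)\,t^k
=h\bigl(N(Q,x)^*,\nu\bigr).
\]
For $Q=Q(\zeta)$ the left side is $m(x,\zeta+l\nu)$.
\end{prop}

\begin{proof}
The module $Q\otimes F^*V(\nu)$ is projective, so the $\Hom$ space equals
$\Ext^k_{B_\eps}(Q\otimes F^*V(\nu),x-\rho)$. The functor
$\Hom_{\mathfrak u}(Q,-)$ is exact and is right adjoint to the exact functor
$Q\otimes F^*(-)$. Hence this group is
$\Ext^k_B(V(\nu),\Hom_{\mathfrak u}(Q,x-\rho))$. The last assertion follows
from (R5).
\end{proof}

\begin{lm}[Maximal rank]\label{max}
In $N=N(Q,x)$, every map $f_a^r:N_\gamma\to N_{\gamma-r\alpha_a}$ is
injective or surjective.
\end{lm}

\begin{proof}
It is enough to treat $f_a^r:(N^*)_y\to(N^*)_{y-r\alpha_a}$ with $r>0$. After
adding a suitable $l\eta$ to $x$, we may assume that $y_a-y_{a+1}=r$ and
that all other differences $y_c-y_{c+1}$ are very large. The complex
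\eqref{bgg} for $\nu=y$ then consists of this map alone. By
Proposition~\ref{frob}, a nonzero kernel forces $H^0(x)\neq0$ and a nonzero
cokernel forces $H^1(x)\neq0$. By (R1) these cannot both occur.
\end{proof}

We build projective modules by changing residues. Suppose that all elements
of $\Xi(Q)$ have the same residues. Let $\Lambda^m$ be the $m$th quantum
exterior power of the standard module. Let $T_r^mQ$ be the component of
$Q\otimes\Lambda^m$, in the decomposition (R4), in which $m$ copies of the
residue $r$ have become $r+1$. Comparing residues gives
\[
\Xi(T_r^mQ)=\{\xi+e_J:\ \xi\in\Xi(Q),\ |J|=m,\ \xi_a\equiv r\text{ for }a\in J\}.
\]
Filter $(\Lambda^m)^*$ by one-dimensional $B_\eps$-modules and use the
exactness of $\Hom_{\mathfrak u}(Q,-)$. For $x$ with the new residues we
find that
\begin{equation}\label{filt}
\parbox{0.8\textwidth}{$N(T_r^mQ,x)$ has a filtration with subquotients
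$N(Q,x-e_J)$, where $|J|=m$ and $x_a\equiv r+1$ for $a\in J$.}
\end{equation}
We use these filtrations only through one observation, which does not
depend on the order of the subquotients. A map between sums of weight
spaces, whose entries are products of the $f_a$, has rank at least the sum
of its ranks on the subquotients.

\subsection{Modules with a single orbit}

\begin{prop}\label{one}
\begin{enumerate}
\item Let $Q_m=Q(0,\dots,0,1,l,\dots,l)$, with $m$ entries equal to $l$,
$1\le m\le n-2$. Then $N(Q_m,e_i)$ is a direct sum of sharp modules, indexed
by $a\ge0$, with weights
\[
\Pi_a=\{e_J:\ |J|=m,\ i\notin J,\ |J\cap[1,i)|=a\}.
\]
\item Let $n=4$ and $\{p,q,r,s\}=\{1,2,3,4\}$ with $p<q$. Then
$N(Q(0,1,1,l),e_r+e_s)$ has the weights $e_p,e_q$. It is sharp if $q=p+1$,
and otherwise it is a sum of two one-dimensional modules.
\end{enumerate}
\end{prop}

\begin{proof}
For the module $T_{l-1}^m\cdots T_1^mT_0^{m+1}\St$, the multiset $\Xi$
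consists of the vectors $e_i+le_J$ with $|J|=m$ and $i\notin J$, each taken
once. This is a single $W$-orbit, so the module is indecomposable and equals
$Q_m$. The weights of $N(Q_m,e_i)$ are these $e_J$. The operators $f_{i-1}$
and $f_i$ act by zero for weight reasons, and the other $f_c$ preserve
$|J\cap[1,i)|$. This gives the direct sum. The summands are sharp by
Lemmas~\ref{max} and~\ref{ext}. For (2), apply the same argument to
$T_{l-1}^1\cdots T_1^1T_0^3\St$.
\end{proof}

For the rest of this section $n=4$. If $N_{ab}$ is a line, we write $f(ab)$
for the image of a basis vector under $f$. We use freely the relation
$f_1f_3=f_3f_1$ and the Serre relation
\[
2f_af_bf_a=f_a^2f_b+f_bf_a^2,\qquad|a-b|=1 .
\]

\subsection{Two pairs of residues}
Let $x_{rs}$ have the entry $1$ in positions $r,s$ and the entry $l$ in the
other two positions.

\begin{prop}\label{six}
The module $N(Q(0,1,l,l+1),x_{rs})$ is a direct sum of chains and modules of
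types {\rm I} and {\rm II}, with the following weights.
\begin{equation}\label{tab1}
\begin{array}{c|l}
\{r,s\}&\text{summands}\\ \hline
\{3,4\}&\{0,32,31,42,41\},\ \{0\}\\
\{1,3\}&\{12,34,0,0,32\},\ \{14\}\\
\{1,4\}&\{13,12,0\},\ \{0,43,42\}\\
\{2,3\}&\{24,34,0\},\ \{0,21,31\}
\end{array}
\end{equation}
\end{prop}

\begin{proof}
Put $P=T_0^1Q_2$ and $N=N(P,x_{rs})$. By \eqref{filt}, $N$ has the two
subquotients $R(r,s)$ and $R(s,r)$, where $R(r,s)=N(Q_2,x_{rs}-e_r)$. The
weights of $R(r,s)$ are the $rk$ with $k\ne s$. By Lemma~\ref{max},
$f_{k-1}$ maps $rk$ onto $r(k-1)$ whenever $k,k-1\ne s$.

\emph{Case $\{3,4\}$.} By Lemma~\ref{max}, $f_2:N_0\to N_{32}$ and the four
maps between the root spaces are nonzero. The kernel of $f_2$ in $N_0$ is a
trivial summand, and a vector outside it generates a complement of type I.

\emph{Case $\{1,4\}$.} The subquotients show that $f_1(12)\ne0$ and that
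$f_3\ne0$ on $N_0$. Also $f_3f_1(12)=f_1f_3(12)=0$. So $N_{13}$ generates one
chain, and a vector of $N_0$ not killed by $f_3$ generates the other.

\emph{Case $\{2,3\}$.} Likewise $f_3(34)\ne0$, $f_1\ne0$ on $N_0$, and
$f_1f_3(34)=0$. The maps $N_{24}\to N_{34}$ and $N_{21}\to N_{31}$ are
nonzero by Lemma~\ref{max}. Again we obtain two chains.

\emph{Case $\{1,3\}$.} The space $N_{14}$ splits off for weight reasons. The
subquotients show that $f_1(12)$ and $f_3(34)$ are independent and that
$f_2f_3(34)\ne0$. It remains to see that $f_2f_1(12)\ne0$. Take
$\eta=(0,0,0,u)$ with $u\ll0$. By (R2), the weight
$x_{13}+l\eta=(1,l,1,l+lu)$ has no cohomology. So the complex \eqref{bgg}
for $N^*\otimes\eta$ and $\nu=(1,0,-1,u)$ is acyclic. Its only terms are the
duals of $N_{12}$ and $N_{32}$. Since $f_2(12)=0$, we must have
$f_2f_1(12)\ne0$.

Finally, $P$ is indecomposable. Indeed, for a summand $P_1$ the number
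$\dim N(P_1,x_{rs})$ is independent of $\{r,s\}$. By the Krull-Schmidt
theorem and the first two cases, it lies in $\{0,1,5,6\}\cap\{0,3,6\}$. The
highest element of $\Xi(P)$ is $(l+1,l,1,0)$, so $P=Q(0,1,l,l+1)$.
\end{proof}

\subsection{Three residues}

\begin{prop}\label{eleven}
Let $\zeta=(-l,-1,1,l)$. The module $N(Q(\zeta),e_i-e_j)$ is a direct sum of
chains and modules of types {\rm I--V}, with the following weights.
\begin{equation}\label{tab2}
\begin{array}{c|l}
(i,j)&\text{summands}\\ \hline
(1,2)&\{24,23,34,0,0,43,21\},\ \{0,21,31,41\}\\
(1,3)&\{0,0,21,32,31,31,42,41\},\ \{24,34,0\}\\
(1,4)&\{23,0,0,0,21,32,43,31,42,41\},\ \{41\}\\
(2,3)&\{12,34,0,0,32\},\ \{0,32,31,42,41\},\ \{14\}
\end{array}
\end{equation}
\end{prop}

\begin{proof}
With $P$ as in the previous proof, put
\[
P'={\det}^{-l}\otimes T_{l-1}^1T_0^1T_{l-2}^2\cdots T_1^2P,\qquad
N=N(P',e_i-e_j).
\]
Let $p,q$ be the two positions other than $i,j$. By \eqref{filt}, $N$ has a
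filtration with subquotients $N(P,x_{pj})$ and $N(P,x_{qj})$. Refining it
gives the subquotients $R(p,j)$, $R(j,p)$, $R(q,j)$, $R(j,q)$. So the
weights of $N$ are
\begin{equation}\label{wts}
pq,\ qp,\ pi,\ qi,\ jp,\ jq,\ ji,\ ji,\ 0,\ 0,\ 0,\ 0 .
\end{equation}
We first show that $N$ is the direct sum of the modules in \eqref{tab2} and
one further trivial module. Write $h_a=f_a(\alpha_a)\in N_0$ when $\alpha_a$
occurs. Conditions of Definition~\ref{types} that we do not mention follow
at once from Lemma~\ref{max}.

\emph{Case $(1,2)$.} The subquotients show that $h_2,h_3$ are independent,
that $f_1h_2\ne0$, and that $(f_1,f_3):N_0\to N_{21}\oplus N_{43}$ is onto.
We have $f_1h_3=0$ by commutation, and $f_3h_3\ne0$ by Lemma~\ref{max}. The
Serre relations give
\[
2f_2f_1f_2(23)=0,\qquad2f_3f_2f_3(24)=f_3^2f_2(24)\ne0 .
\]
Thus $f_2f_1h_2=0$ and $f_3h_2\ne0$, and $N_{24}$ generates a submodule of
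type III. The map $f_2:N_{21}\to N_{31}$ is nonzero, so we can choose
$v\in N_0$ with $f_3v=0$ and $f_2f_1v\ne0$. It generates the chain
$\{0,21,31,41\}$. The images of $h_2,h_3,v$ under $(f_1,f_3)$ are
independent. So these two submodules and the kernel of $(f_1,f_3)$ in $N_0$
form the required direct sum.

\emph{Case $(1,3)$.} The rows $\{2,3\}$ and $\{3,4\}$ of \eqref{tab1} show
that $h_3\ne0$, that $(f_1,f_2):N_0\to N_{21}\oplus N_{32}$ is onto, and that
$N_{31}=f_2N_{21}\oplus f_1N_{32}$. Commutation gives $f_1h_3=0$. The Serre
relation gives $f_2f_3f_2(24)=0$, so $f_2h_3=0$. Thus the two-dimensional
kernel of $(f_1,f_2)$ contains $h_3$, and both the chain $\{24,34,0\}$ and a
trivial module split off. The complement is of type IV provided that
$f_3f_2(21)\ne0$.

To see this, take $\eta=(u,0,1,0)$ with $u\gg0$. By (R2), the weight
$e_1-e_3+l\eta=(1+lu,0,l-1,0)$ has no cohomology. The complex \eqref{bgg}
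for $N^*\otimes\eta$ and $\nu=(u+1,1,0,-1)$ is therefore acyclic. Its only
terms are the duals of $N_{21}$ and $N_{41}$. Since $f_3(21)=0$, the claim
follows.

\emph{Case $(1,4)$.} The subquotients show that $f_1,f_2,f_3$ are
independent functionals on $N_0$ and that $f_1h_2\ne0$. Lemma~\ref{max}
gives $f_2h_2\ne0$. Also $2f_2f_3f_2(23)=f_3f_2^2(23)\ne0$, so
$f_3h_2\neq0$. Since $f_1f_3(32)=f_3f_1(32)\ne0$, the spaces $N_{31}$ and
$N_{42}$ map onto the same line in $N_{41}$. A complementary line splits
off. So does the common kernel of the $f_a$ in $N_0$, if we choose a
complement to it containing $h_2$. What remains is of type V.

\emph{Case $(2,3)$.} The space $N_{14}$ splits off for weight reasons. The
row $\{1,3\}$ of \eqref{tab1} shows that $h_1,h_3$ are independent and that
$f_2h_1$ and $f_2h_3$ are nonzero. The functionals $f_1$ and $f_3$ on the
plane $N_{32}$ are nonzero. They have the same kernel $K$, because
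$f_3f_1=f_1f_3$ and the maps $N_{31}\to N_{41}$ and $N_{42}\to N_{41}$ are
bijective. The Serre relations give $f_1f_2f_1(12)=0=f_3f_2f_3(34)$, so
$f_2h_1$ and $f_2h_3$ lie in $K$. Thus $N_{12}$ and $N_{34}$ generate a
submodule of type II. The map $f_2:N_0\to N_{32}$ is onto, and a vector
$v\in N_0$ with $f_2v\notin K$ generates a submodule of type I. A vector in
the kernel of $f_2$ outside the span of $h_1,h_3$ completes the direct sum.

It remains to remove the extra trivial module. The highest element of
$\Xi(P')$ is $w_0\zeta$, so $P'=Q(\zeta)\oplus P''$. Each $W$-orbit in
$\Xi(P')$ corresponds to one of the following groups of weights in
\eqref{wts}:
\[
\{pq,qp\},\quad\{pi,qi\},\quad\{jp,jq\},\quad\{ji\},\quad\{0\}.
\]
The first orbit occurs once and belongs to $Q(\zeta)$. In case $(1,4)$, the
space $N_{23}$ generates a submodule containing all weights of the second
and third groups. So those orbits also belong to $Q(\zeta)$. In case
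$(1,3)$, the space $N_{31}$ is generated by $N_{21}$ and $N_{32}$, so both
copies of the fourth orbit belong to $Q(\zeta)$. Hence $N(P'',e_i-e_j)$ is a
trivial module, and by case $(1,4)$ its dimension is at most one. By the
Krull-Schmidt theorem, it now suffices to prove that $P''\ne0$.

Put $\nu=(2,1,0,-1)$ and
\begin{gather*}
x=e_4-e_1+l\nu=(2l-1,l,0,1-l),\\
z=\zeta+l\nu=(l,l-1,1,0),\qquad x'=(l+1,l,0,-1).
\end{gather*}
By \eqref{wts}, $p(N(P',x)^*,\nu)=4+3t$, the terms coming from the weights
$0,12,23,34$. By (R1) and Proposition~\ref{frob},
\[
\dim\Hom\bigl(P'\otimes F^*V(\nu),H^0(x)\bigr)=4-3=1 .
\]
If $P''=0$, this says that $L(z)$ occurs in $H^0(x)$. But the sums in (R6)
for $z$, $x'$ and $x$ are respectively $0$, $\chi(z)$ and
$\chi(x')-\chi(z)$. The first two show that $\chi(z)=\ch L(z)$ and
$\chi(x')=\ch L(x')+\ch L(z)$. The third is therefore $\ch L(x')$, so $L(z)$
does not occur in $H^0(x)$. Hence $P''\ne0$.
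\end{proof}

\section{The Borel-Weil-Bott theorem}

\subsection{Collapsing a weight}
We return to arbitrary $n$. By (R4), $m(x,z)=0$ unless $x$ and $z$ have the
same residues, so we assume that they do.

\begin{df}
Let $S=\bigcup_a(z_a+l\nz)$, and for $u\in S$ put
$C(u)=\{a:z_a\equiv u\bmod l\}$. Join two consecutive elements $u<u'$ of $S$
if $\max C(u)<\min C(u')$. The \emph{collapse} of $z$ is the nondecreasing
surjection $\varphi:S\to\nz$ whose fibres are the maximal strings of joined
elements. It is unique up to an additive constant, and
$\varphi(u+l)=\varphi(u)+c$ for some $c\ge1$. Applying it to each
coordinate, write
\[
\bar x=\varphi(x),\qquad\varphi(z)=\bar\zeta+c\nu,\qquad
0\le\bar\zeta_{a+1}-\bar\zeta_a<c .
\]
\end{df}

We may normalize $\bar\zeta$ by adding any multiple of $\mathbf1$, changing
$\varphi$ accordingly. Arrange the positions $1,\dots,n$ cyclically by the
residue of $z_a$, in increasing order within each residue. The $c$ fibres of
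$\varphi$ in one period are the ascending runs of this cyclic word. For
$n\le3$ there is either one run, or two runs of which one is a single
letter. For $n=4$ the six cyclic words give
\[
\begin{array}{l|c|l}
\text{runs}&c&\bar\zeta\\ \hline
(1234)&1&(0,0,0,0)\\
(124)(3)&2&(0,0,1,2)\\
(134)(2)&2&(0,1,2,2)\\
(14)(23)&2&(0,1,1,2)\\
(13)(24)&2&(0,1,2,3)\\
(14)(3)(2)&3&(-3,-1,1,3).
\end{array}
\]

In each case below we specify a vector $\eta$ and a list of multisets $\Pi$
of weights, called \emph{pieces}. With $\langle\ \rangle$ as in
Definition~\ref{sharp}, the assertion is
\begin{equation}\label{main}
\sum_k\,[H^k(X,\Q(x-\rho)):L(z)]\,t^k
=\sum_{\Pi}\Bigl\langle\ \sum_{\gamma\in\Pi,\ \eta-\gamma\in W\nu}
t^{\inv(\eta-\gamma)}\Bigr\rangle .
\end{equation}

\subsection{The theorems}

\begin{thm}\label{all}
For every $n$, formula \eqref{main} holds in the following cases.
\begin{enumerate}
\item If $c=1$, take $\bar\zeta=0$, $\eta=\bar x$ and the single piece
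$\{0\}$.
\item If $c=2$ and one run is a single letter, take
$\bar\zeta=(0,\dots,0,1,2,\dots,2)$, with $m$ entries equal to $2$. Write
$\bar x=e_i+2\eta$. The pieces are
\[
\{e_J:\ |J|=m,\ i\notin J,\ |J\cap[1,i)|=a\},\qquad a\ge0 .
\]
\end{enumerate}
These cases give all composition factors of all $H^k(x)$ if $n\le3$, and
also, for any $n$, if all but one of the $x_a$ are congruent modulo $l$.
\end{thm}

We extend the tables \eqref{tab1} and \eqref{tab2} by symmetry. In either
table, replacing every index $a$ by $5-a$ in a row gives a new row. In
\eqref{tab2}, so does exchanging $i$ with $j$ and replacing every $ab$ by
$ba$. These operations are consistent on the rows that they fix, and they
produce a row for every $\{r,s\}$ and every $(i,j)$.

\begin{thm}[Quantum Borel-Weil-Bott theorem for $\SL_\eps(4)$]\label{four}
Let $n=4$ and let $l\ge5$ be odd. Then \eqref{main} holds for every weight
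$x$ and every simple module $L(z)$ with the same residues. The first three
values of $\bar\zeta$ are covered by Theorem~\ref{all}, and the data for the
other three are as follows.
\begin{enumerate}
\item If $\bar\zeta=(0,1,1,2)$, write $\bar x=e_r+e_s+2\eta$ with $r\ne s$,
and let $p<q$ be the other two positions. There is one piece $\{e_p,e_q\}$
if $q=p+1$, and there are two pieces $\{e_p\}$, $\{e_q\}$ otherwise.
\item If $\bar\zeta=(0,1,2,3)$, write
$\bar x=2\cdot\mathbf1-e_r-e_s+2\eta$ with $r\ne s$. The pieces are given by
the row $\{r,s\}$ of \eqref{tab1}.
\item If $\bar\zeta=(-3,-1,1,3)$, write $\bar x=e_i-e_j+3\eta$ with
$i\ne j$. The pieces are given by the row $(i,j)$ of \eqref{tab2}.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{all} and~\ref{four}]
Define an increasing map $\psi:\nz\to\nz$ by $\psi(ck+r)=lk+r$, where $r$
runs over $\{0\}$, $\{0,1\}$ or $\{-1,0,1\}$ for $c=1,2,3$ respectively. Put
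$x'=\psi\varphi(x)$ and $z'=\psi\varphi(z)$. The map $\psi\varphi$ is
nondecreasing and commutes with adding $l$. This gives all the conditions on
$z,z'$ in (R4) except the strict lower bound.

For that bound, let $a<b$ and $z_a-rl>z_b$. If $\varphi$ took the same value
on these two numbers, they would lie in one joined string. The definition of
joining would then give $b<a$, a contradiction. So $z'_a-z'_b>rl$. In
particular $z'\in D$.

If $x$ and $z$ have the same coordinate sum, then $x=wz$ and $x'=wz'$ for an
element $w$ of the affine Weyl group. Otherwise $x'$ and $z'$ also have
different coordinate sums. In both cases (R4) gives $m(x,z)=m(x',z')$.

Now $z'=\zeta+l\nu$, where $\zeta=\psi(\bar\zeta)$ is reduced, and so
$\nu\in D$. Also $x'=x_0+l\eta$, where $x_0$ is $0$, $e_i$, $e_r+e_s$,
$x_{rs}$ or $e_i-e_j$ according to the case. By Proposition~\ref{frob},
\[
m(x,z)=h\bigl(N(Q(\zeta),x_0)^*\otimes\eta,\ \nu\bigr).
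\]
For $c=1$ we have $Q(\zeta)=\St$, and $N(\St,0)$ is trivial. In the other
cases, Propositions~\ref{one}, \ref{six} and~\ref{eleven} decompose
$N(Q(\zeta),x_0)$ into modules whose weights are the pieces. These modules
are sharp, by Lemma~\ref{ext} and Proposition~\ref{five}, and so are their
duals. This proves \eqref{main}, except for the rows obtained by symmetry.
Those rows follow from (R3) applied to $x'$ and $z'$. Indeed,
$\inv(w_0y)=\inv(-y)=6-\inv y$ when $y$ has distinct coordinates, and
$-w_0\zeta=\zeta$ when $c=3$.

The last sentence of Theorem~\ref{all} follows from the description of the
runs.
\end{proof}

The inner sums in \eqref{main} have no negative terms, and a piece
contributes exactly when its alternating count is nonzero. The case $k=0$
expresses the Weyl characters unitriangularly through the simple
characters. We obtain the following.

\begin{crl}
For $\SL_\eps(4)$, formula \eqref{main} determines the vanishing and the
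character of every $H^k(X,\Q(\lambda))$. For fixed $\lambda$, a given simple
module occurs in at most three degrees.
\end{crl}

\begin{ex}
Let $x=(0,l+1,-1,l)$ and $z=(l,l-1,1,0)$. Then $c=3$, $\nu=(2,1,0,-1)$,
$(i,j)=(2,3)$ and $\eta=(0,1,0,1)$. The three pieces give
\[
m(x,z)=\langle t^3+2t^4\rangle+\langle t^3\rangle+\langle t^5\rangle
=t^3+t^4+t^5 .
\]
So the bound of three degrees is attained. The classical theorem would allow
only degree $3$.
\end{ex}

\begin{ex}
Let $n=2r+1$ and $\eta=(u_1,\dots,u_r,u_0,u_1,\dots,u_r)$, where any two of
$u_0,\dots,u_r$ differ by at least $2$. Let $x=e_{r+1}+l\eta$. Let $\nu$ be
the decreasing rearrangement of $\eta-e_{\{1,\dots,r\}}$, and let
$z=(0,\dots,0,1,l,\dots,l)+l\nu$, with $r$ entries equal to $l$. The sets $J$
that contribute choose one of the two positions of each $u_a$, $a\ge1$.
Theorem~\ref{all} gives $m(x,z)=t^{k_0}(1+t)^r$ for some $k_0$. Thus the
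number of degrees in which one simple module occurs is unbounded as $n$
grows.
\end{ex}

\begin{rem}
Propositions~\ref{frob} and Lemma~\ref{max} hold for all $n$. We do not know
whether every multiplicity module is a sum of sharp modules when $n\ge5$. A
positive answer would give a formula of the shape \eqref{main} for all
weights in every rank.
\end{rem}

\end{document}
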